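# Stabilizing Quantum States at Optimal Speed with a Single Noise Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any finite-dimensional quantum state can be stabilized by a Hamiltonian and one Lindblad operator. We determine how fast this can be done when that operator has norm at most one. For a generic target, the best relaxation time lies between $\kappa/5$ and $100\kappa$, where $\kappa$ is an explicit function of the target's eigenvalues. A second, sparse design has a bounded Hamiltonian, applies to every target, and is optimal up to a factor polylogarithmic in the dimension $N$. For pure, maximally mixed and truncated thermal oscillator states it attains the optimal mixing time $\Theta(\log N)$, whereas the known banded design needs $\Omega(N)$. Both designs can be implemented by direct feedback.

## I. Introduction

Engineered dissipation can prepare a quantum state from any initial condition and keep it there. It is useful only if convergence is fast on the time scale set by the coupling to the environment. Consider a system on $\mathbb C^N$, $N\ge2$, whose density operator obeys the Lindblad master equation [1], [2]

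$$
\dot\sigma=\mathcal L\sigma=-i[H,\sigma]+\mathcal D(L,\sigma),\qquad 
\mathcal D(L,\sigma)=L\sigma L^\dagger-\tfrac12\{L^\dagger L,\sigma\}. \tag{1}
$$

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. The letters $c,C$ denote positive universal constants that may change from line to line.

Building on [3], [4], Ticozzi, Schirmer and Wang [5] made any full-rank state globally asymptotically stable (GAS) with a tridiagonal $L$ and a pentadiagonal $H$. They treated singular states by first stabilizing the support, and left the optimization of the convergence speed open. We address that problem: *given $\rho$, find the pair $(H,L)$ with $\|L\|\le1$ that drives all states to $\rho$ as fast as possible.*

Several later results bear on this question.

- Speed optimization through the Hamiltonian, for given noise, is studied in [6].
- Generators with a prescribed mixed steady state are constructed in [7]–[9]. Those of [8] can have a single noise operator. Bounding their mixing time is a separate, model-dependent task.
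- The gap of detailed-balance generators with many noise operators is optimized in [10]. Low-energy states are prepared in [11] by time-varying generators with many noise operators, under assumptions on the spectrum.
- Quantum expanders [12], [13] mix quickly with few Kraus operators, but their fixed states have nearly maximal entropy and are not freely prescribed.
- Lower bounds are known for state conversion under normalized generators [14] and for channels with a bottleneck [15].

To our knowledge, matching upper and lower bounds for an arbitrary target spectrum have not been obtained before. We show that one number $\kappa$, computed from the eigenvalues of $\rho$, limits every design (Theorem 2). For generic $\rho$ this limit is attained up to a universal constant (Theorem 3). With a bounded Hamiltonian it is attained up to logarithms for every $\rho$ (Theorem 4). These statements are in the spirit of Cheeger-type bounds for fastest mixing Markov chains [16], although no graph is prescribed here. Section III applies them to feedback stabilization of qubit registers.

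## II. Main Results

### A. Preliminaries and design assumptions

We work in a basis where $\rho=\operatorname{diag}(p_1,\dots,p_N)$ with $p_1\ge\dots\ge p_N\ge0$, and set $p_j=0$ for $j>N$. Let

$$
P_k=\sum_{j\le k}p_j,\qquad Q_k=1-P_k,\qquad b_k=\sum_{k<j\le2k}p_j .
$$

With the convention $0/0=0$, the *spectral bottleneck* of $\rho$ is

$$
\kappa=\max\Big\{1,\ \max_{1\le k<N}\frac{P_kQ_k}{b_k}\Big\}. \tag{2}
$$

It satisfies $1\le\kappa\le N$. The *median index* is $\mu=\min\{k:P_k\ge1/2\}$. The *level* of an index $x$ is $\ell(x)=\lfloor\log_2x\rfloor$, and $n=\ell(N)+1$ is the number of levels. For $\ell\ge1$, the quantity $2^\ell p_{2^\ell}$ is at most twice the mass of level $\ell-1$. Hence

$$
\sum_{\ell=0}^m2^\ell p_{2^\ell}\le3P_{2^m}. \tag{3}
$$

For a positive definite $\omega$ put $\|X\|_\omega=\|\omega^{-1/4}X\omega^{-1/4}\|_2$. Hölder's inequality gives

$$
(\operatorname{Tr}\omega)^{-1/2}\|X\|_1\le\|X\|_\omega\le\|\omega^{-1}\|^{1/2}\|X\|_2 . \tag{4}
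$$

Suppose $\mathcal L\rho=0$. We use two standard measures of speed.

- The *mixing time* $t_{\rm mix}$ is the least $t$ such that $\|e^{t\mathcal L}\sigma-\rho\|_1\le1/2$ for all states $\sigma$.
- For full-rank $\rho$, the *relaxation time* $t_{\rm rel}$ is the least $t$ such that $\|e^{t\mathcal L}X\|_\rho\le e^{-1}\|X\|_\rho$ for all traceless Hermitian $X$.

The quantity $\|\sigma-\rho\|_\rho^2$ is the quantum $\chi^2$-divergence, which does not increase along the dynamics [17]. Thus $\|\sigma_t-\rho\|_\rho\le e^{1-t/t_{\rm rel}}\|\sigma_0-\rho\|_\rho$, and a finite $t_{\rm rel}$ implies that $\rho$ is GAS.

The following assumption is in force throughout. It fixes the unit of time.

*Assumption 1.* $\|L\|\le1$.

The bounded design also uses the expansion of symmetric groups. We state it in the spectral form inherited by quotients of the Cayley graph.

**Theorem 1 (Kassabov [18]).** *There are $d\in\mathbb N$ and $c>0$ such that every $\mathrm{Sym}(m)$ contains elements $\pi_1,\dots,\pi_d$ with the following property. For any transitive action on a finite set, and any complex function $f$ on that set with mean $\bar f$,*

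$$
\sum_{a=1}^d\|f\circ\pi_a-f\|_2^2\ge c\,\|f-\bar f\|_2^2 .
$$

### B. Limits on the speed of convergence

**Lemma 1.** *Let $\mathcal L\rho=0$, let $\Pi$ project on the first $k$ basis vectors, and put $\omega_t=e^{t\mathcal L}((I-\Pi)\rho)$. Then, for any $H$,*

$$
\operatorname{Tr}(\Pi\omega_t)\le b_k(1+t).
$$

*Proof:* Positivity of the evolution gives $0\le\omega_t\le\rho$, so the $j$th largest eigenvalue of $\omega_t$ is at most $p_j$. Let $s(t)$ be the sum of the $k$ largest eigenvalues. This function is Lipschitz, $s(0)=b_k$, and $s(t)\ge\operatorname{Tr}(\Pi\omega_t)$.

Fix a time $t$ at which $s$ is differentiable, and let $R$ project on $k$ leading eigenvectors of $\omega_t$. Since $s(t')\ge\operatorname{Tr}(R\omega_{t'})$ with equality at $t'=t$, we have $\dot s(t)=\operatorname{Tr}(R\,\mathcal L\omega_t)$. The Hamiltonian drops out because $[R,\omega_t]=0$, leaving

$$
\dot s=\operatorname{Tr}\big(RL(I-R)\omega_tL^\dagger\big)-\operatorname{Tr}\big((I-R)LR\omega_tL^\dagger\big)
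\le\operatorname{Tr}\big(L^\dagger RL\,(I-R)\omega_t\big).
$$

Now $0\le L^\dagger RL\le I$ and $\operatorname{Tr}(L^\dagger RL)\le k$. The last expression is therefore at most the sum of the $k$ largest eigenvalues of $(I-R)\omega_t$, which is at most $b_k$. ∎

**Theorem 2 (Speed limits).** *Let $\mathcal L\rho=0$.*

*(a) For any $H$, $t_{\rm mix}\ge\kappa/16$. If $\rho$ has full rank, then $t_{\rm rel}\ge\kappa/5$.*

*(b) If $\|H\|\le1$, then $t_{\rm mix}\ge c(\kappa+\log N)$.*

*(c) If in addition $L$ is tridiagonal and $H$ pentadiagonal in some orthonormal basis, then $t_{\rm mix}\ge cN$.*

*Proof:* (a) The Hamiltonian generates isometries of the trace norm, and $\|\mathcal D(L,X)\|_1\le2\|X\|_1$. Hence $\|e^{t\mathcal L}X\|_1\ge e^{-2t}\|X\|_1$. Applied to the difference of two orthogonal pure states, this gives $t_{\rm mix}\ge\frac12\log2>\frac13$. Applied at large multiples of $t_{\rm rel}$, together with (4), it gives $t_{\rm rel}\ge\frac12$. This settles the case $\kappa=1$.

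Otherwise let $k$ attain the maximum in (2). For $X=(I-\Pi)\rho-Q_k\rho$ we have $\|X\|_\rho^2=P_kQ_k$. In the associated inner product, Lemma 1 gives

$$
\langle X,e^{t\mathcal L}X\rangle_\rho=P_kQ_k-\operatorname{Tr}(\Pi\omega_t)\ge P_kQ_k-b_k(1+t).
$$

At $t=t_{\rm rel}$ this yields $(1-e^{-1})\kappa\le1+t\le3t$, so $t_{\rm rel}\ge\kappa/5$.

Next take $t=t_{\rm mix}$. If $Q_k\le1/2$, the evolved state $\omega_t/Q_k$ must give $\Pi$ probability at least $1/4$. If $Q_k>1/2$, the evolved state $(\rho-\omega_t)/P_k$ must give $I-\Pi$ probability at least $1/4$, and that probability equals $\operatorname{Tr}(\Pi\omega_t)/P_k$. In both cases $\operatorname{Tr}(\Pi\omega_t)\ge P_kQ_k/4$. Thus $\kappa/4\le1+t\le4t$.

(b) Keep $t=t_{\rm mix}$. Since $\mathcal LI=LL^\dagger-L^\dagger L\le I$, Gronwall's lemma gives $e^{t\mathcal L}(I/N)\le e^tI/N$. This state must give the first $\mu$ basis vectors probability at least $1/4$, so $N\le4\mu e^t$.

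To bound $\mu$, put $G=-iH-\frac12L^\dagger L$ and $m=\lceil32t\rceil$, and fix a unit vector $\psi$. Let $V$ be the span of all products of at most $m$ factors $G,L$ applied to $\psi$. Then $\dim V<2^{m+1}$.

The degree-$m$ Taylor polynomial of $e^{t\mathcal L}(\psi\psi^\dagger)$ is supported on $V$. Because $\|\mathcal LX\|_1\le4\|X\|_1$ and the evolution is contractive, the remainder has trace norm at most

$$
\frac{(4t)^{m+1}}{(m+1)!}\le(e/8)^2<\frac18 .
$$

Hence $\rho$ gives $V$ probability at least $5/8$, which forces $\mu<2^{m+1}$. It follows that $\log N\le C(1+t)\le Ct$. Combining this with (a) proves (b).

(c) Apply the last argument to the first and to the last vector of the given basis. As $G$ and $L$ have bandwidth at most two, $\rho$ gives probability at least $5/8$ to the first $2m+1$ vectors, and also to the last $2m+1$. These two sets must overlap, so $N\le4m+1$. ∎

*Remark:* Part (a) holds with the same proof for any number of noise operators satisfying $\sum_aL_a^\dagger L_a\le I$ and $\sum_aL_aL_a^\dagger\le I$. Under this normalization, Theorem 3 will show that additional operators gain at most a constant factor. The second condition matters: the replacer $\sigma\mapsto\rho\operatorname{Tr}\sigma-\sigma$ satisfies the first and always has $t_{\rm rel}=1$.

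### C. Constructive algorithm and proof of optimality

In this subsection only, we adopt the genericity condition of [5].

*Assumption 2.* $p_1>\dots>p_N>0$.

We first design a stationary probability flow, writing $J_{xy}$ for the flux from $y$ to $x$. It has three parts. The first provides mixing, the second returns probability to the large eigenvalues, and the third restores the balance.

*Step 1.* Set

$$
J^{(1)}_{xy}=p_xp_y/\kappa\quad\text{if }\ell(y)\le\ell(x),\qquad
J^{(2)}_{\lfloor y/2\rfloor,\,y}=p_y\quad\text{for }y\ge2,
$$

with all other entries zero. Let $r_x$ be the net inflow at $x$ under $J^{(1)}+J^{(2)}$. Then $-2p_x\le r_x\le3p_x$ and $\sum_xr_x=0$. The flow $J^{(2)}$ brings at least $b_k$ into $\{1,\dots,k\}$ and removes nothing, while $J^{(1)}$ removes at most $P_kQ_k/\kappa\le b_k$. Therefore

$$
\sum_{x\le k}r_x\ge0\quad\text{for all }k. \tag{5}
$$

*Step 2.* Starting at $0$, lay out consecutive half-open intervals $I_1^+,\dots,I_N^+$ of lengths $\max(r_y,0)$. In the same way lay out intervals $I_x^-$ of lengths $\max(-r_x,0)$. Put

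$$
J^{(3)}_{xy}=|I_x^-\cap I_y^+| .
$$

By (5), $J^{(3)}_{xy}>0$ only if $y<x$. The total flow $J=J^{(1)}+J^{(2)}+J^{(3)}$ has zero net inflow at every index.

*Step 3.* Define

$$
L_{xy}=\varphi_{xy}\sqrt{\frac{J_{xy}}{50\,p_y}},\qquad \varphi_{xy}=\exp\!\big(2\pi i\,xy/2^{\ell(x)+1}\big). \tag{6}
$$

Since $J$ is balanced, $\mathcal D(L,\rho)$ has zero diagonal. Let $H_0$ have zero diagonal, and set

$$
(H_0)_{xy}=\frac{i\,\mathcal D(L,\rho)_{xy}}{p_x-p_y}\quad(x\ne y),\qquad H=H_0+\Omega\operatorname{diag}(2^1,\dots,2^N). \tag{7}
$$

Then $H$ is Hermitian and $\mathcal L\rho=0$ for every real $\Omega$.

**Theorem 3 (Optimal relaxation time).** *Under Assumption 2, the operator (6) has $\|L\|\le1$, and the pair (6)–(7) satisfies $\limsup_{\Omega\to\infty}t_{\rm rel}\le100\kappa$. Consequently,*

$$
\frac\kappa5\ \le\ \inf_{H,\ \|L\|\le1,\ \mathcal L\rho=0}t_{\rm rel}\ \le\ 100\,\kappa .
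$$

*Proof:* Put $A^{(s)}_{xy}=(J^{(s)}_{xy}/p_y)^{1/2}$ and $T_{xy}=\varphi_{xy}A^{(1)}_{xy}$. Then $|\sqrt{50}\,L_{xy}-T_{xy}|\le A^{(2)}_{xy}+A^{(3)}_{xy}$, so

$$
\sqrt{50}\,\|L\|\le\|T\|+\|A^{(2)}\|+\|A^{(3)}\| .
$$

The rows of $T$ on level $\ell$ form a submatrix of the unnormalized Fourier matrix of order $2^{\ell+1}$, with row $x$ multiplied by $\sqrt{p_x/\kappa}$. By (3), $\|T\|^2\le\sum_\ell2^{\ell+1}p_{2^\ell}\le6$. The matrix $A^{(2)}$ has orthogonal rows of norm at most $\sqrt2$.

The columns of $A^{(3)}$ have squared norm at most $3$. Its rows have squared norm at most $2$, because $p_y>p_x$ on its support. If $I_x^-$ and $I_y^+$ meet, one contains the left endpoint of the other. This splits $A^{(3)}$ into a matrix with at most one nonzero entry per row and a matrix with at most one per column. The former has orthogonal columns and the latter orthogonal rows, so $\|A^{(3)}\|\le\sqrt3+\sqrt2$. Altogether $\sqrt{50}\,\|L\|\le\sqrt6+\sqrt3+2\sqrt2<\sqrt{50}$.

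We now use secular averaging [19]. Pass to the frame rotating with the diagonal part of $H$; this preserves $\|\cdot\|_\rho$. The frequencies $2^x-2^y$, $x\ne y$, are distinct and nonzero. The generator in this frame is therefore

$$
\bar{\mathcal L}=\sum_{x\ne y}|L_{xy}|^2\,\mathcal D(|x\rangle\langle y|,\cdot)+\mathcal D(\operatorname{diag}L,\cdot)
$$

plus finitely many terms oscillating at nonzero multiples of $\Omega$. One integration by parts in Duhamel's formula shows that, for fixed $\rho$ and $t$, the propagator is $e^{t\bar{\mathcal L}}+O(1/\Omega)$.

Under $\bar{\mathcal L}$, diagonal and off-diagonal entries evolve separately. For $X=\operatorname{diag}(p_xf_x)$ with $\sum_xp_xf_x=0$, the balance of $J$ gives

$$
\frac d{dt}\|X\|_\rho^2=-\frac1{50}\sum_{x,y}J_{xy}(f_x-f_y)^2
\le-\frac1{50\kappa}\sum_{y<x}p_xp_y(f_x-f_y)^2=-\frac{\|X\|_\rho^2}{50\kappa}.
$$

For $x\ne y$, $|X_{xy}|^2$ decays at least at the sum of the exit rates of $x$ and $y$. This sum is at least $1/50$, because of $J^{(2)}$. Hence $\|e^{t\bar{\mathcal L}}X\|_\rho\le e^{-t/(100\kappa)}\|X\|_\rho$ for all traceless Hermitian $X$. Any fixed $t>100\kappa$ is thus an upper bound on $t_{\rm rel}$ once $\Omega$ is large. The lower bound is Theorem 2(a). ∎

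### D. Sparse design with a bounded Hamiltonian

We now drop Assumption 2 and bound the Hamiltonian as well.

*Step 1: the graph.* Join each $x\ge2$ to its parent $\lfloor x/2\rfloor$. Let $\ell_0$ be the largest level such that $u:=2^{\ell_0+1}-1\le\mu$. Call this level the *core* $\mathcal C$, and put $w=p_u$, which is positive.

Fix a power of two $D\ge d+3$. If $|\mathcal C|\le D$, make each core vertex a separate *block* and join all pairs of core vertices. Otherwise let the blocks $B_0,\dots,B_{D-1}$ be the residue classes modulo $D$ in $\mathcal C$. Identify each block, in increasing order, with $\{1,\dots,m\}$; here $m$ is even. Then join

- point $j$ of $B_0$ to point $j$ of every other block;
- point $j$ of $B_1$ to point $\pi_a(j)$ of $B_{a+1}$, for $a=1,\dots,d$;
- point $j$ of $B_1$ to point $j$ of $B_{D-1}$, only for $j>m/2$.

Give each block its own color, and color a vertex $x\notin\mathcal C$ by the pair $(\ell(x)\bmod3,\ x\bmod2)$. Number the colors consecutively from $1$; there are at most $D+6$. By construction:

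(P) *The neighbors of any vertex have distinct colors, all different from its own.*

*Step 2: the generator.* If $x$ is a child of $y$, set $L_{yx}=1$ and $L_{xy}=\sqrt{p_x/p_y}$, with $0/0=0$. On core edges set $L_{xy}=\sqrt{w/p_y}$. All other entries vanish. Define

$$
G_{xy}=-\frac{\sqrt{p_x}}{\sqrt{p_x}+\sqrt{p_y}}\,(L^\dagger L)_{xy},\qquad
H=i\big(G+\tfrac12L^\dagger L\big)+h,\qquad h=\operatorname{diag}\big(2^{\operatorname{col}(x)}\big). \tag{8}
$$

When $p_x=p_y=0$, the fraction is read as $0$, $\frac12$ or $1$ according as $x>y$, $x=y$ or $x<y$.

Since $G+G^\dagger=-L^\dagger L$, the operator $H$ is Hermitian. The matrix $L\rho^{1/2}$ is real symmetric, so $L\rho L^\dagger=\rho^{1/2}L^\dagger L\rho^{1/2}=-(G\rho+\rho G^\dagger)$. Hence $\mathcal L\rho=0$. The first term of $H$ is the detailed-balance correction of [7], [8], whose banded case already appears in [5].

The graph has bounded degree and all entries are bounded, so $\|H\|,\|L\|\le C$. Finally, replace $(H,L)$ by $(H/C^2,L/C)$. This only changes the unit of time, and we omit it in the proofs.

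**Theorem 4 (Bounded design).** *For every state $\rho$, the pair just constructed has $\|H\|,\|L\|\le1$, has at most $C$ nonzero entries in each row and column, and makes $\rho$ GAS. Put*

$$
B=\kappa\min\{\kappa,n\},\qquad \Lambda=\min\{\log(1/p_N),\ n\log(2\kappa)\}.
$$

*Then every initial state satisfies $\|\sigma_t-\rho\|_1\le e^{C\Lambda-ct/B}$, and hence $t_{\rm mix}\le CB\Lambda$. If $\rho$ has full rank, then also $t_{\rm rel}\le CB$.*

*Proof:* To handle small and zero eigenvalues we introduce comparison weights. They enter only the analysis. Let $0\le\theta\le1/(36\kappa)$, with $\theta>0$ if $\rho$ is singular. For $x>u$, let $x^-=x/2$ if $x$ is even and $x^-=x-1$ if $x$ is odd. Put $a_x=p_x/p_{x^-}$ and

$$
\tilde p_x=p_x\quad(x\le u),\qquad \tilde p_x=\max\{a_x,\theta\}\,\tilde p_{x^-}\quad(x>u). \tag{9}
$$

Let $\tilde\rho=\operatorname{diag}(\tilde p_x)$. Let $\tilde L,\tilde G,\tilde{\mathcal L}$ be given by Step 2 with $\tilde p$ in place of $p$, keeping the same graph, colors and $w$.

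In the variable $Z=\tilde\rho^{-1/4}X\tilde\rho^{-1/4}$, the equation $\dot X=\tilde{\mathcal L}X$ becomes

$$
\dot Z=-i[h,Z]-SZ,\qquad SZ=-(\hat GZ+Z\hat G+\hat LZ\hat L),
$$

where $\hat L=\tilde\rho^{-1/4}\tilde L\tilde\rho^{1/4}$ and $\hat G=\tilde\rho^{-1/4}\tilde G\tilde\rho^{1/4}$. Both matrices are real symmetric and sparse, with bounded entries. So $S$ is self-adjoint for the Hilbert–Schmidt product, and $s:=\|S\|\le C$. Also $S\ge0$, because $-S$ is similar to a Lindblad generator.

In the frame rotating with $h$ we have $\dot Z=-S(t)Z$, where $S(t)$ is $2\pi$-periodic and unitarily equivalent to $S$. Let

$$
\mathcal E(Z)=\frac1{2\pi}\int_0^{2\pi}\langle Z,S(t)Z\rangle\,dt .
$$

Lemma 3 in the Appendix shows that $\mathcal E(Z)\ge(c/B)\|Z\|_2^2$ whenever $X$ is traceless and Hermitian.

We convert this into decay by the persistent-excitation argument [20]; for related uses of a Hamiltonian see [21]. Put $W=\int_0^{2\pi}\langle Z_t,S(t)Z_t\rangle\,dt$. Then $\|Z_0\|_2^2-\|Z_{2\pi}\|_2^2=2W$. By Cauchy–Schwarz, $\|Z_t-Z_0\|_2\le\sqrt{2\pi sW}$ on $[0,2\pi]$. The triangle inequality for $S(t)^{1/2}Z_0$ in $L^2[0,2\pi]$ now gives

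$$
\sqrt{2\pi\,\mathcal E(Z_0)}\le(1+2\pi s)\sqrt W .
$$

Thus $\|Z\|_2^2$, which never increases, loses a fraction at least $c/B$ in each period. For traceless Hermitian $X$ we obtain

$$
\|e^{t\tilde{\mathcal L}}X\|_{\tilde\rho}\le2e^{-\lambda t}\|X\|_{\tilde\rho},\qquad\lambda=c/B. \tag{10}
$$

For full-rank $\rho$, the choice $\theta=0$ gives $t_{\rm rel}\le CB$.

For general $\rho$, take $\theta=c'\kappa^{-9}$ with $c'$ a small universal constant. Since $B\le\kappa^2$, Lemma 4 shows that $\mathcal L-\tilde{\mathcal L}$ has norm at most $\lambda/4$ with respect to $\|\cdot\|_{\tilde\rho}$. Both generators preserve the space of traceless Hermitian matrices. Duhamel's formula and Gronwall's lemma therefore give (10) for $\mathcal L$, with $\lambda/2$ in place of $\lambda$.

Apply this to $X=\sigma_0-\rho$. Using (4) and the bound $\operatorname{Tr}\tilde\rho\le2$ of Lemma 2, we find

$$
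\|\sigma_t-\rho\|_1\le4\big(\min_x\tilde p_x\big)^{-1/2}e^{-\lambda t/2}.
$$

By (9), $\min_x\tilde p_x\ge\max\{p_N,w\theta^{2n}\}$, and Lemma 2 gives $w\ge1/(8\kappa N)$. The prefactor is therefore at most $e^{C\Lambda}$. ∎

*Remark:* By Theorem 2, this design is optimal within a factor $O(\log N)$ for $t_{\rm rel}$ and $O(\log^3N)$ for $t_{\rm mix}$. When $\kappa=O(1)$, it is optimal within a constant, with $t_{\rm mix}=\Theta(\log N)$. Direct substitution in (2) gives $\kappa=1$ for every normalized projection, including pure and maximally mixed states. It also gives $\kappa=1$ for $p_j\propto e^{-\beta j}$ at every $\beta\ge0$. For these targets the improvement over the banded form of [5] is exponential, by Theorem 2(c).

## III. Feedback Stabilization of Multi-Qubit States

Consider $q$ qubits, $N=2^q$, with drift Hamiltonian $H_d$. Assume perfect homodyne detection and no other noise. Direct feedback leads to the master equation [22]

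$$
\dot\sigma=-i\big[H_d+H_C+\tfrac12(FM+M^\dagger F),\sigma\big]+\mathcal D(M-iF,\sigma).
$$

As noted in [4], any pair $(H,L)$ is realized by choosing

$$
M=\tfrac12(L+L^\dagger),\qquad F=\tfrac i2(L-L^\dagger),\qquad H_C=H-H_d-\tfrac12\{F,M\}.
$$

For our designs, $\|M\|,\|F\|\le1$.

Theorems 2 and 4 give an exact criterion: *a family of $q$-qubit states can be stabilized with $\|H\|,\|L\|\le1$ and mixing time polynomial in $q$ if and only if $\kappa$ is polynomially bounded in $q$.*

Simple states can fail this test. For $(1-\varepsilon)\psi\psi^\dagger+\varepsilon I/N$ with $0<\varepsilon<1$, the term $k=1$ in (2) gives $\kappa\ge(1-\varepsilon)(N-1)$. Exact stabilization of a depolarized pure state thus takes time exponential in $q$, whatever the Hamiltonian. The pure state itself needs only $O(q)$.

Practical stabilization, however, is always fast. Let $\zeta$ be the state that is diagonal in the ordered eigenbasis of $\rho$ with $\zeta_j\propto1/j$. Put $\rho_\varepsilon=(1-\varepsilon)\rho+\varepsilon\zeta$, so that $\|\rho_\varepsilon-\rho\|_1\le2\varepsilon$. This state has $b_k\ge\varepsilon/(2q+2)$ for $2k\le N$, and $b_k=Q_k$ otherwise. Hence $\kappa\le(q+1)/\varepsilon$. Its smallest eigenvalue is at least $\varepsilon/(N(q+1))$. By Theorem 4, a single feedback loop stabilizes $\rho_\varepsilon$ with

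$$
t_{\rm mix}\le C\,\varepsilon^{-1}q^2\big(q+\log(1/\varepsilon)\big).
$$

These are bounds on evolution time. The operators involved are in general not local, and no bound on gate complexity is claimed.

## IV. Conclusions and Outlook

The speed of stabilization with one bounded noise operator is governed by the spectral bottleneck $\kappa$. For generic targets we have determined the optimal relaxation time up to a universal constant. That result uses a strong Hamiltonian whose size we do not control. For degenerate or singular targets, and for bounded Hamiltonians, our bounds match up to constants when $\kappa=O(1)$ and otherwise only up to logarithms. Removing those logarithms, and incorporating locality constraints, remain open.

## Appendix: Estimates for the Sparse Design

We use the notation of Section II-D. Each edge has a symmetric conductance $w_{xy}=\tilde L_{xy}^2\tilde p_y$. It equals the weight $\tilde p$ of the child on a tree edge, and $w$ on a core edge. For real $f$ put

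$$
\mathcal E_0(f)=\sum_{\text{edges }\{x,y\}}w_{xy}(f_x-f_y)^2 .
$$

The first estimate uses the canonical path method [23].

**Lemma 2.** *We have $w\ge1/(8\kappa u)$ and $\operatorname{Tr}\tilde\rho\le2$. Every real $f$ satisfies*

$$
\sum_x\tilde p_xf_x^2\le CB\,\mathcal E_0(f)+C\kappa w\sum_{z\in\mathcal C}f_z^2 .
$$

*Proof:* The choice of the core gives $u\le\mu\le2u$. Monotonicity gives $P_k\ge k/(2\mu)$ for $k\le\mu$, so $P_u\ge1/4$. From (2) and $b_{v-1}\le(v-1)p_v$ we obtain

$$
Q_{v-1}\le4\kappa vp_v\quad(v>u),\qquad P_{v-1}\le2\kappa(v-1)p_v\quad(2\le v\le u). \tag{11}
$$

If $u>1$, the second inequality at $v=u$ gives $w\ge1/(8\kappa u)$. If $u=1$, this bound follows from $P_u\ge1/4$. In particular, $2^{-\ell_0}\le16\kappa w$.

Let $m_v$ and $\tilde m_v$ be the masses of the subtree rooted at $v$ under $p$ and $\tilde p$. The indices in $[2^{j-1}v,2^jv)$ have total mass at least $2^{j-1}v\,p_{2^jv}$. Therefore

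$$
m_v\le p_v+\sum_{j\ge1}2^jp_{2^jv}\le p_v+\frac2v\,Q_{v-1},
$$

where $Q_0=1$. Thus $m_v\le9\kappa p_v$ for $v>u$ by (11). For $v\in\mathcal C$, the bound $p_v\le1/v$ gives $m_v\le3\cdot2^{-\ell_0}$.

We claim that

$$
\tilde m_v\le18\kappa\tilde p_v\quad(v>u),\qquad \tilde m_v\le2m_v\quad(v\in\mathcal C). \tag{12}
$$

Argue by induction from the leaves. Let $U$ consist of $v$ and those descendants $x$ for which the chain $x,x^-,(x^-)^-,\dots$ meets no index with $a<\theta$ before reaching $v$. Weight ratios are unchanged on $U$, and $U=\{v\}$ if $p_v=0$. Hence $\tilde p(U)\le9\kappa\tilde p_v$ if $v>u$, and $\tilde p(U)\le m_v$ if $v\in\mathcal C$.

Every other descendant lies in the subtree of some $x\notin U$ whose parent $y$ belongs to $U$. For such $x$ we have $\tilde p_x\le\theta\tilde p_y$. Each $y$ has at most two children, so the induction hypothesis gives $\tilde m_v\le(1+36\kappa\theta)\tilde p(U)\le2\tilde p(U)$. This proves (12), and with it $\operatorname{Tr}\tilde\rho\le2$.

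Now route the mass $\tilde p_x$ from each $x$ to the core along the tree. On levels above $\ell_0$ it moves to the parent. On levels below $\ell_0$ it splits equally between the two children. The resulting loads are bounded as follows.

- For $v>u$, the edge from $v$ to its parent carries $\tilde m_v\le18\kappa\tilde p_v$.
- For $2\le v\le u$, that edge carries $\sum_yp_y2^{\ell(y)-\ell(v)}$, summed over the proper ancestors $y$ of $v$. By (3) and (11), this is at most $3P_{v-1}2^{-\ell(v)}\le12\kappa p_v$.
- A core vertex $z$ receives at most $\tilde m_z+3\cdot2^{-\ell_0}\le9\cdot2^{-\ell_0}\le144\kappa w$.

With $\Gamma=144\kappa$, each edge carries at most $\Gamma$ times its conductance, and each core vertex receives at most $\Gamma w$.

Put $V=\sum_x\tilde p_xf_x^2$ and $V_0=w\sum_{z\in\mathcal C}f_z^2$. Telescoping $f$ along the paths, which have length at most $n$, gives

$$
V\le2n\Gamma\,\mathcal E_0(f)+2\Gamma V_0 .
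$$

Telescoping $f^2$ instead gives

$$
V\le\Gamma\sum_{\text{tree edges}}w_{xy}|f_x^2-f_y^2|+\Gamma V_0\le\Gamma\sqrt{6\,\mathcal E_0(f)V}+\Gamma V_0 .
$$

Here we used that each vertex $x$ has at most three tree edges, each of conductance at most $\tilde p_x$. Hence $V\le6\Gamma^2\mathcal E_0(f)+2\Gamma V_0$. The better of the two bounds is the assertion. ∎

The next proof treats populations and coherences separately, as is customary for Davies generators [24].

**Lemma 3.** *If $X$ is traceless and Hermitian and $Z=\tilde\rho^{-1/4}X\tilde\rho^{-1/4}$, then $\|Z\|_2^2\le CB\,\mathcal E(Z)$.*

*Proof:* The *type* of an oriented edge $x\to x'$ is the pair $(\operatorname{col}x,\operatorname{col}x')$. By (P), at most one edge of a given type leaves or enters any vertex. Let $\gamma_x^\alpha=w_{xx'}/\tilde p_x$ if an edge $x\to x'$ of type $\alpha$ exists, and $\gamma^\alpha_x=0$ otherwise. Write $\sum_\parallel$ for the sum over ordered pairs of edges $x\to x'$, $y\to y'$ of the same type.

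Distinct types rotate at distinct frequencies. Vertices with a common neighbor have different colors, so only the diagonal of $\hat G$ survives averaging. Consequently

$$
\mathcal E(Z)=\sum_{\alpha,x,y}\gamma_x^\alpha|Z_{xy}|^2-\sum_\parallel\hat L_{x'x}\hat L_{y'y}\overline{Z_{x'y'}}Z_{xy},\qquad
\hat L_{x'x}^2=\frac{w_{xx'}}{\sqrt{\tilde p_x\tilde p_{x'}}}. \tag{13}
$$

Put $Y_{xy}=Z_{xy}(\tilde p_x\tilde p_y)^{-1/4}$. Completing squares, and using the symmetry under reversal of both edges, gives

$$
\mathcal E(Z)=\frac12\sum_\parallel\sqrt{w_{xx'}w_{yy'}}\,|Y_{xy}-Y_{x'y'}|^2
+\frac12\sum_{\alpha,x,y}\Big(\sqrt{\gamma_x^\alpha}-\sqrt{\gamma_y^\alpha}\Big)^2|Z_{xy}|^2 . \tag{14}
$$

In $\sum_\parallel$ we have $x=y$ exactly when $x'=y'$. We may therefore treat the diagonal and off-diagonal parts of $Z$ separately.

*Diagonal part.* Here $Y=\operatorname{diag}(f)$, $\sum_x\tilde p_xf_x=0$, and $\mathcal E(Z)=\mathcal E_0(f)$. There is a constant $\bar f$ such that

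$$
w\sum_{z\in\mathcal C}(f_z-\bar f)^2\le C\mathcal E_0(f).
$$

For a small core this holds because the core graph is complete. For a large core, the matchings with $B_0$ compare the restrictions of $f$ to all blocks. The matchings $\pi_a$ then compare $f|_{B_1}$ with its permuted copies, and Theorem 1 applies. Lemma 2 now gives

$$
\|Z\|_2^2\le\sum_x\tilde p_x(f_x-\bar f)^2\le CB\,\mathcal E(Z).
$$

*Off-diagonal part.* Define $g_x\ge0$ by $\tilde p_xg_x^2=\sum_y|Z_{xy}|^2$. In (13), use $\hat L_{x'x}\hat L_{y'y}\le\frac12(\hat L_{x'x}^2+\hat L_{y'y}^2)$, the symmetry $|Z_{xy}|=|Z_{yx}|$, and Cauchy–Schwarz in $y$. This yields

$$
\mathcal E(Z)\ge\sum_{x\to x'}w_{xx'}(g_x^2-g_xg_{x'})=\mathcal E_0(g).
$$

By Lemma 2, it remains to prove

$$
\sum_{x\in\mathcal C}\sum_y\frac w{p_x}|Z_{xy}|^2\le C\mathcal E(Z). \tag{15}
$$

Suppose first that $x$ and $y$ have different colors. One of them is not the root. The type of its edge to its parent has rate $1$ at that vertex and rate $0$ at the other. By (14), all such pairs contribute at most $2\mathcal E(Z)$ to (15). This finishes the proof for a small core.

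For $x,y$ in the same block of a large core, symmetrize the summand:

$$
\frac12\Big(\frac w{p_x}+\frac w{p_y}\Big)|Z_{xy}|^2
=w|Y_{xy}|^2+\frac12\Big(\sqrt{\frac w{p_x}}-\sqrt{\frac w{p_y}}\Big)^2|Z_{xy}|^2 .
$$

Each block has a perfect matching to another block, so the last terms occur in (14). It remains to bound $w\sum_a\|Y^{(a)}\|_2^2$, where $Y^{(a)}$ is the restriction of $Y$ to $B_a\times B_a$.

The first sum in (14) gives $w\|Y^{(a)}-Y^{(0)}\|_2^2\le C\mathcal E(Z)$ for every $a$. It also compares $Y^{(a+1)}$ with $Y^{(1)}$ permuted by $\pi_a$. Apply Theorem 1 to the action on ordered pairs of distinct points. We obtain a number $\xi$ such that

$$
w\sum_{\substack{x,y\in B_1\\x\ne y}}|Y_{xy}-\xi|^2\le C\mathcal E(Z).
$$

Finally, let $x$ lie in the second half of $B_1$ and $y$ in the first, so that $p_x\le p_y$. Only $x$ has an edge to $B_{D-1}$. This pair therefore contributes

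$$
\frac w{2p_x}|Z_{xy}|^2\ge\frac w2|Y_{xy}|^2
$$

to the second sum in (14). There are $m^2/4$ such pairs, so $wm^2|\xi|^2\le C\mathcal E(Z)$. Hence $w\|Y^{(a)}\|_2^2\le C\mathcal E(Z)$ for all $a$, which proves (15). ∎

**Lemma 4.** *For every $X$, $\|(\mathcal L-\tilde{\mathcal L})X\|_{\tilde\rho}\le C(\kappa\theta)^{1/4}\|X\|_{\tilde\rho}$.*

*Proof:* Put $\delta=16\kappa\theta<1$. For vertices $x>y$ at graph distance at most two, let $r=p_x/p_y$ and $\tilde r=\tilde p_x/\tilde p_y$. We claim that

$$
r=\tilde r\qquad\text{or}\qquad r\le\tilde r\le\delta .
$$

For $x\le u$ the two ratios agree. Let $x>u$. If $y$ is its parent, grandparent or sibling, both ratios are products of factors at most one, and each factor is either unchanged or raised to $\theta$. The only other possibility is that $y$ is a core neighbor of the parent $z$ of $x$. This introduces the extra factor $p_z/p_y\le2^{-\ell_0}/w\le16\kappa$. The claim follows. In particular, the entries of $L-\tilde L$ and of $L^\dagger L-\tilde L^\dagger\tilde L$ are $O(\sqrt\delta)$.

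The map $A\mapsto\tilde\rho^{-1/4}A\tilde\rho^{1/4}$ multiplies the $(x,y)$ entry by $\tilde r^{-1/4}$ and the $(y,x)$ entry by $\tilde r^{1/4}$. We compare the transformed entries in the two cases.

If $r=\tilde r$, those of $L$ and $\tilde L$ agree. Those of $G$ and $\tilde G$ are the corresponding entries of $L^\dagger L$ and $\tilde L^\dagger\tilde L$ multiplied by $-r^{1/4}/(1+\sqrt r)$. They therefore differ by $O(\sqrt\delta)$, as do the diagonal entries.

If $r\ne\tilde r$, the $(x,y)$ entries of all four matrices are $O(\sqrt{\tilde r})$ before the transformation, and the $(y,x)$ entries are $O(1)$. All of them become $O(\delta^{1/4})$.

By sparsity, the transformed differences $L-\tilde L$ and $G-\tilde G$ have operator norm $O(\delta^{1/4})$. Since $\mathcal LX=-i[h,X]+GX+XG^\dagger+LXL^\dagger$, with the same $h$ for both generators, and $\|\hat L\|\le C$, the lemma follows. ∎
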